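\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}

\def\rank{\mathop{\rm rank}}
\def\lk{\mathop{\rm lk}}
\def\kraj{\hfill\rule{6pt}{6pt}}
\def\H{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}
\title{Homology of torus links from curves on concentric tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of two theorems of M. Sto\v si\'c. The Khovanov homology of the $(2k,2kn)$-torus link vanishes above the homological degree $2k^2n$ and above the $q$-degree $6k^2n$, and in homological degree $2k^2n$ it is a free abelian group with the same graded rank as the center of the ring $H^k$, up to a shift. We place the components of the link on concentric tori and move one of them past the others. This gives a single recursion, from which we read off both bounds, the ranks and the absence of torsion.
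\end{abstract}

\section{Introduction}

Khovanov homology \cite{kov} assigns to an oriented link $L$ bigraded abelian groups $\H^{i,j}(L)$ which categorify the Jones polynomial. For torus links these groups are complicated, and no general formula is known. One of the few general results is due to M. Sto\v si\'c \cite{sto}. He showed that the homology of the torus link $T_{2k,2kn}$ has a cut-off in both gradings, and he determined the last nonzero group. This group has since been used in the computation of skein lasagna modules \cite{mn}.

The proof in \cite{sto} resolves the crossings of the braid $(\sigma_1\cdots\sigma_{2k-1})^{2kn}$ one after another. It therefore passes through all the torus links $T_{2k,l}$ with $l\le 2kn$, and through the partial resolutions between them. At every step one has to recognize a resolved diagram and count its negative crossings, and the answer depends on the crossing and on $l$. This is carried out in \cite{sto} for $l=2kn$, while the other values of $l$ and the $q$-gradings are left to the reader. Detailed versions of this induction were given by K. Tagami \cite{tag}, who extended it to an odd number of components and to cables, and by Q. Ren \cite{ren}, who obtained finer bounds for the $(p,p)$- and $(p+1,p)$-torus links. A second approach is due to L. Rozansky \cite{roz} (see also \cite{wil}, \cite{mn}). It simplifies the complex of the full twist in a category of tangles, and identifies its upper part with a projective resolution of the ring $H^k$.

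In this paper we give a proof in which there are no braid diagrams to recognize and no crossings to count. Let $\mu$ and $\lambda$ be the meridian and the longitude of the standard torus, and put
$$x=\mu,\qquad y=\lambda+(n-1)\mu,\qquad z=\lambda+n\mu.$$
A word in these three letters describes a link, with one curve on each of several concentric tori. In particular, $T_{p,pn}$ is the word $z^p$. Any two of the three curves meet once, so interchanging two neighbouring letters is a single crossing change. In the two cases that we need, the accompanying resolution is the third curve. We trade the innermost $z$ for a $y$, and then move $y$ outwards and $x$ inwards until only a word $y^r$ is left. This word is the torus link $T_{r,r(n-1)}$, which has one full twist fewer. After a linear normalization, no step of this process raises either of the two degrees, and the steps which preserve the homological degree obey Pascal's rule.

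Apart from the definition and the invariance of Khovanov homology, we use only the long exact sequence and Lee's lower bound. Both are also used in \cite{sto}, and the idea of matching an upper bound with Lee's lower bound is taken from there. The commutation relations between three such curves are well known in the Kauffman bracket skein algebra of the torus \cite{bp}, and Lemma \ref{exch} below is their homological counterpart. Comparing the two sides of a crossing change by exact sequences is also not new, see \cite{cgkl}, \cite{iy}. Finally, recursions indexed by words were used by B. Elias and M. Hogancamp \cite{eh} for the triply graded homology of torus links, with different complexes and different rules. What we add is the use of these commutation relations as the whole induction.

The notation is fixed in Section \ref{not}. The theorems are stated in Section \ref{main1}, compared with the center of $H^k$ in Section \ref{main2}, and proved in Section \ref{proofs}. We do not treat the other results of \cite{sto}, which concern general torus knots, $(3,n)$-torus knots and $sl(m)$ homology.

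\section{Notation}\label{not}

We work with integer coefficients and with the conventions of \cite{bn} and \cite{sto}. If $D$ is a diagram, then $H^{i,j}(D)$ denotes its unshifted homology, which does not depend on an orientation. If $D$ represents the oriented link $L$ and has $n_+$ positive and $n_-$ negative crossings, then
\begin{equation}\label{shift}
\H^{i-n_-,\,j+n_+-2n_-}(L)=H^{i,j}(D).
\end{equation}
The 0- and 1-resolutions $D_0$ and $D_1$ of $D$ at a crossing fit into the long exact sequence (see \cite{viro})
\begin{equation}\label{les}
\cdots\to H^{i-1,j-1}(D_1)\to H^{i,j}(D)\to H^{i,j}(D_0)\to H^{i,j-1}(D_1)\to H^{i+1,j}(D)\to\cdots
\end{equation}
At a negative crossing, the oriented resolution is $D_1$.

Lee's homology of a link with components $S_1,\ldots,S_p$ was computed in \cite[Proposition 4.3]{lee}. It is the limit of a spectral sequence which starts from rational Khovanov homology (see \cite{ras}), and this gives
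\begin{equation}\label{lee}
\rank\H^i(L)\ \ge\ \#\Big\{E\subset\{1,\ldots,p\}\ :\ 2\sum_{a\in E,\,b\notin E}\lk(S_a,S_b)=i\Big\}.
\end{equation}

For a finitely generated abelian group $G$, let $g(G)$ be its minimal number of generators. This number does not increase on passing to a subgroup or a quotient. Hence $g(G)\le g(G')+g(G'')$ whenever $G'\to G\to G''$ is exact. Also $\rank G\le g(G)$, with equality only if $G$ is free.

We use Laurent polynomials in $t^{1/2}$ and $q^{1/2}$, and $P\le Q$ means that the inequality holds for every coefficient. We put
$$u=(tq)^{1/2},\qquad \eps=1+t^{-1}q^{-2}.$$
For a diagram $D$ with $c$ crossings we define
$$[D]=u^{-c}\sum_{i,j}g(H^{i,j}(D))\,t^iq^j.$$
If we orient $D$ in any way and $w=n_+-n_-$ is its writhe, then (\ref{shift}) gives
\begin{equation}\label{framed}
[D]=(uq)^{-w}\sum_{i,j}g(\H^{i,j}(L))\,t^iq^j.
\end{equation}
With the blackboard framing, $w$ is the sum of the framings of the components plus twice the sum of their pairwise linking numbers. Therefore $[D]$ is an invariant of unoriented framed links, and raising a framing by one multiplies it by $(uq)^{-1}$. We have $[\emptyset]=1$. If $U$ is a split 0-framed unknot, then $H^{i,j}(D\sqcup U)=H^{i,j-1}(D)\oplus H^{i,j+1}(D)$, and so $[D\sqcup U]\le(q+q^{-1})[D]$.

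Now take an unknotted solid torus with an oriented core. On each of the concentric tori around the core, let $\lambda$ be the 0-framed longitude, oriented like the core, and let $\mu$ be the meridian which links the core $+1$ times. Fix $n\ge1$ and put
$$x=\mu,\qquad y=\lambda+(n-1)\mu,\qquad z=\lambda+n\mu.$$
A word $v$ in the letters $x,y,z$ denotes the following unoriented framed link. For each letter we draw a simple closed curve of that class on a torus of its own, with the framing given by the torus. The tori get smaller as we read the word, so that \textit{the last letter is the innermost one}. We write $[v]$ for the invariant of this link.

The curve $\alpha\lambda+\beta\mu$ has framing $\alpha\beta$, and it links the core $\beta$ times. A curve $\alpha'\lambda+\beta'\mu$ on a smaller torus is homologous, inside the solid torus that it lies on, to $\alpha'$ times the core. Hence
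\begin{equation}\label{link}
\lk(\alpha\lambda+\beta\mu\textrm{ outside},\ \alpha'\lambda+\beta'\mu\textrm{ inside})=\beta\alpha'.
\end{equation}

Finally, for $a\ge0$ we set $\binom{a}{m}=0$ if $m<0$ or $m>a$.

\section{The cut-off and the last homology group}\label{main1}

Let $k$ and $n$ be positive integers. We write $T_{2k,2kn}$ for the positive torus link, and $T'_{2k,2kn}$ for the same link with $k$ of its components reversed. The following are the main theorems of \cite{sto}.

\begin{theorem}\label{t1}
The group $\H^{i,j}(T_{2k,2kn})$ is trivial if $i>2k^2n$ or $j>6k^2n$.
\end{theorem}

\begin{theorem}\label{t2}
The group $\H^{2k^2n}(T_{2k,2kn})$ is free of rank $\binom{2k}{k}$. For $i=0,\ldots,k$ we have
$$\rank\H^{2k^2n,\,6k^2n-2i}(T_{2k,2kn})=\binom{2k}{k-i}-\binom{2k}{k-i-1},$$
and the group is trivial in all other $q$-degrees.
\end{theorem}

As an unoriented link, $T_{2k,2kn}$ is the word $z^{2k}$, in which all framings and all linking numbers are equal to $n$. If the components are oriented with signs $s_1,\ldots,s_{2k}$, the writhe is $n(s_1+\cdots+s_{2k})^2$. This is $4k^2n$ for $T_{2k,2kn}$ and $0$ for $T'_{2k,2kn}$. Thus (\ref{shift}) and (\ref{framed}) give
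\begin{equation}\label{prime}
\H^{i,j}(T'_{2k,2kn})=\H^{i+2k^2n,\,j+6k^2n}(T_{2k,2kn})
\end{equation}
and
\begin{equation}\label{goal}
[z^{2k}]=\sum_{i,j}g(\H^{i,j}(T'_{2k,2kn}))\,t^iq^j.
\end{equation}
By (\ref{prime}), the two theorems together are equivalent to the following statement.

\begin{corollary}\label{cor1}
The group $\H^{i,j}(T'_{2k,2kn})$ is trivial if $i>0$ or $j>0$. The group $\H^0(T'_{2k,2kn})$ is free, with graded rank
$$\sum_{i=0}^{k}\left(\binom{2k}{k-i}-\binom{2k}{k-i-1}\right)q^{-2i}.$$
\end{corollary}

The proofs are in Section \ref{proofs}.

\section{Comparison with the center of $H^k$}\label{main2}

Let $H^k$ be the ring of crossingless matchings from \cite{tan}. By \cite{spr}, its center $Z(H^k)$ has a basis over $\Z$ indexed by the subsets $I\subset\{1,\ldots,2k\}$ such that $|I\cap\{1,\ldots,l\}|\le l/2$ for all $l$. The element indexed by $I$ has degree $2|I|$. By the classical ballot theorem, there are $\binom{2k}{m}-\binom{2k}{m-1}$ such subsets of cardinality $m$ for $0\le m\le k$, and there are none for $m>k$. Taking $m=k-i$, we recover the following consequence, exactly as in \cite{sto}.

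\begin{corollary}
For all $k,n\ge1$ and $i\in\Z$, the group $\H^{0,-2i}(T'_{2k,2kn})$ is isomorphic to the part of $Z(H^k)$ of degree $2k-2i$.
\end{corollary}

Here, as in \cite{sto}, the isomorphism comes from comparing the ranks of free groups. For an explicit identification see \cite{mn}. Nothing from this section is used below.

\section{Proofs}\label{proofs}

We begin with the effect of a crossing change.

\begin{lemma}\label{change}
Let $\overline D$ be obtained from $D$ by changing one crossing, and let $D_1$ be the 1-resolution of $D$ at this crossing. Then
$$[D]\le u^{-2}[\overline D]+u\eps[D_1].$$
\end{lemma}

\textbf{Proof:}\\
The sequence (\ref{les}) for $D$ gives
$$[D]\le u^{-1}[D_0]+u[D_1].$$
For $\overline D$ the two resolutions are interchanged, so its sequence contains
$$H^{i,j+1}(D_1)\to H^{i,j}(D_0)\to H^{i+1,j+1}(\overline D).$$
This gives $[D_0]\le q^{-1}[D_1]+u^{-1}[\overline D]$. We substitute this into the first inequality and note that $u+u^{-1}q^{-1}=u\eps$. \kraj\\

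All the topology of the proof is contained in the next lemma.

\begin{lemma}\label{exch}
For all words $v$ and $v'$ we have
\begin{align}
[v\,zy\,v']&\le u^{-2}[v\,yz\,v']+u\eps[v\,x\,v'],\label{zy}\\
[v\,xz\,v']&\le u^{-2}[v\,zx\,v']+u\eps[v\,y\,v'],\label{xz}\\
[vz]&=(uq)^{-1}[vy],\label{vz}\\
[vx]&\le(q+q^{-1})[v].\label{vx}
\end{align}
\end{lemma}

\textbf{Proof:}\\
Two neighbouring letters lie in a thickened torus which contains no other component. Each of the pairs $z,y$ and $x,z$ is a basis of the first homology of the torus, so we can draw the two curves on the torus with a single crossing. Changing this crossing interchanges the two letters. If the curves are oriented, then the oriented resolution is a simple closed curve on the torus, framed by the torus, whose class is the sum of the two classes.

In (\ref{zy}), orient the curves as $z$ and $-y$. By (\ref{link}), their linking number is $-n$ before the crossing change and $-(n-1)$ after it. It increases, so the crossing is negative. Hence the 1-resolution is the oriented one, which is $z-y=x$, and Lemma \ref{change} gives (\ref{zy}).

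In (\ref{xz}), orient the curves as $-x$ and $z$. Their linking number changes from $-1$ to $0$. Again the crossing is negative, and the 1-resolution is $z-x=y$. This gives (\ref{xz}).

The last letter of a word lies on the boundary of a solid torus which contains no other component. In this solid torus both $z$ and $y$ are isotopic to the core, with framings $n$ and $n-1$ respectively. This gives (\ref{vz}). The curve $x$ bounds a disc in it and has framing $0$, which gives (\ref{vx}). \kraj\\

Starting from $z^p$, we shall meet only three kinds of words. For $r,a,b\ge0$ we put
\begin{align*}
Z_r(a)&=q^{-r}\,[y^rz^a],\\
Y_r(a,b)&=q^{-r-1}u^{-2b-1}\,[y^rz^a\,y\,z^b],\\
X_r(a,b)&=q^{-r-1}u^{-2b}\,[y^rz^a\,x\,z^b].
\end{align*}
In this notation we have
\begin{align}
Z_r(a)&=Y_r(a-1,0), & a&\ge1,\tag{A}\label{A}\\
Y_r(0,b)&=u^{-2b-1}Z_{r+1}(b),\tag{B}\label{B}\\
Y_r(a,b)&\le Y_r(a-1,b+1)+\eps X_r(a-1,b), & a&\ge1,\tag{C}\label{C}\\
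X_r(a,0)&\le(1+q^{-2})Z_r(a),\tag{D}\label{D}\\
X_r(a,b)&\le u^{-4}X_r(a+1,b-1)+\eps Y_r(a,b-1), & b&\ge1.\tag{E}\label{E}
\end{align}
Indeed, the two sides of (\ref{B}) refer to the same word, while (\ref{A}), (\ref{C}), (\ref{D}) and (\ref{E}) are (\ref{vz}), (\ref{zy}), (\ref{vx}) and (\ref{xz}), respectively.\\

\textbf{Proof of Theorem \ref{t1}:}\\
Let $R=\Z[t^{-1/2},q^{-1/2}]$ be the ring of polynomials with no positive exponents. All the coefficients in (\ref{A})--(\ref{E}) belong to $R$. Also, if $0\le P\le Q$ and $Q\in R$, then $P\in R$. We prove by induction on $n$ that all the polynomials $X_r(a,b)$, $Y_r(a,b)$ and $Z_r(a)$ belong to $R$.

First consider $Z_r(0)=q^{-r}[y^r]$. If $n=1$, then $y^r$ is the 0-framed unlink, and $Z_r(0)=(1+q^{-2})^r$. If $n>1$, then $[y^r]$ is the polynomial $Z_0(r)$ for the parameter $n-1$. In both cases $Z_r(0)\in R$.

Now we use induction on the number $m$ of letters $z$ in the word, for all $r$ at once. We have $Z_r(m)\in R$, by the previous paragraph if $m=0$ and by (\ref{A}) if $m\ge1$. Next, for $a+b=m$, we get $Y_r(a,b)\in R$ from (\ref{B}) and (\ref{C}), by increasing $a$. Finally, we get $X_r(a,b)\in R$ from (\ref{D}) and (\ref{E}), by increasing $b$.

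In particular, $[z^{2k}]=Z_0(2k)\in R$. By (\ref{goal}) and (\ref{prime}), this is Theorem \ref{t1}. \kraj\\

\textbf{Proof of Theorem \ref{t2}:}\\
Taking the coefficient of $t^0$ is a ring homomorphism on $R$. It preserves inequalities, and it sends $u^{-1}$ to $0$ and $\eps$ to $1$. Let $f(a,0)$ be the image of $Z_0(a)$, and for $h\ge1$ let $f(a,h)$ be the image of $Y_0(a,h-1)$. Then $f(0,0)=1$, and $f(0,h)=0$ for $h\ge1$ by (\ref{B}). For $a\ge1$, we use (\ref{A}), and we substitute (\ref{D}) and (\ref{E}) into (\ref{C}), to obtain
\begin{equation}\label{rec}
\begin{aligned}
f(a,0)&=f(a-1,1),\\
f(a,1)&\le f(a-1,2)+(1+q^{-2})f(a-1,0),\\
f(a,h)&\le f(a-1,h+1)+f(a-1,h-1),\qquad h\ge2.
\end{aligned}
\end{equation}
For $a\ge0$ and $m\in\Z$, put
$$B(a,m)=\sum_{i\ge0}\left(\binom{a}{m-i}-\binom{a}{m-i-1}\right)q^{-2i}.$$
These polynomials satisfy Pascal's rule $B(a,m)=B(a-1,m-1)+B(a-1,m)$ for $a\geq1$. We claim that, whenever $a-h=2m$ is even,
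$$f(a,h)\le\begin{cases}B(a,m)&\textrm{if }h=0,\\ (1+q^{-2})B(a,m)&\textrm{if }h\ge1.\end{cases}$$

We use induction on $a$. For $a=0$ the claim holds because $B(0,0)=1$ and $B(0,m)=0$ for $m<0$. For $a\ge1$ and $h\ge1$ it follows from (\ref{rec}) and Pascal's rule. For $h=0$ and $a=2m>0$, the equality $\binom{2m-1}{m}=\binom{2m-1}{m-1}$ gives $B(2m-1,m)=q^{-2}B(2m-1,m-1)$. Hence
$$f(2m,0)=f(2m-1,1)\le(1+q^{-2})B(2m-1,m-1)=B(2m,m),$$
which proves the claim.

Write $G_j=\H^{0,j}(T'_{2k,2kn})$. By (\ref{goal}) and the claim,
\begin{equation}\label{upper}
\sum_j g(G_j)\,q^j=f(2k,0)\le B(2k,k).
\end{equation}
At $q=1$ the sum $B(2k,k)$ telescopes to $\binom{2k}{k}$. On the other hand, every set $E$ of $k$ components of $T_{2k,2kn}$ has linking number $k^2n$ with its complement. So (\ref{lee}) and (\ref{prime}) give the first of the inequalities
$$\binom{2k}{k}\le\sum_j\rank G_j\le\sum_j g(G_j)\le\binom{2k}{k}.$$
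Therefore (\ref{upper}) is an equality, and $\rank G_j=g(G_j)$ for every $j$. Thus $\H^0(T'_{2k,2kn})$ is free, with graded rank $B(2k,k)$. By (\ref{prime}), this is Theorem \ref{t2}. \kraj

\begin{remark}
With equalities in place of inequalities, the recursion (\ref{rec}) counts Dyck paths of length $2k$, with a factor $1+q^{-2}$ for each return to height zero. For $k=2$ there are two such paths, and we get
$$(1+q^{-2})+(1+q^{-2})^2=2+3q^{-2}+q^{-4}$$
for the graded rank of $\H^0(T'_{4,4n})$.
\end{remark}

\end{document}
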